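\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\es}{\varnothing}
\renewcommand{\phi}{\varphi}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{A short proof of the $h$-principle for maps with prescribed Thom-Boardman singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of A.\,Ryabichev determines when a map between manifolds of equal dimension is homotopic to a generic map with given germs along a given critical set. We deduce it directly from the Smale-Hirsch theorem, using a partition of unity near the critical set and one explicit formula near a fold point. Y.\,Eliashberg's folding theorem, on which the original proof relies, is not used and comes out as a special case. The argument applies to all Thom-Boardman germs, generic or not.
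\end{abstract}

\section{Introduction}

Throughout, $M$ and $N$ are smooth manifolds of dimension $n>1$ without boundary, not necessarily compact. Bundle maps, the maps they cover, and homotopies are only required to be continuous. Other maps are smooth unless they are called continuous.

\subsection{Thom-Boardman maps}\label{s:tb}

Let $U,V$ be $n$-manifolds. To each \emph{symbol} $I=(i_1\ge\ldots\ge i_{n+1}\ge0)$ J.\,Boardman \cite{boardman} associates a submanifold $\Sigma^I\subset J^{n+1}(U,V)$. A map $\phi:U\to V$ is a \emph{Thom-Boardman map} if $j^{n+1}\phi$ is transversal to all of them. It is \emph{generic} in the sense of \cite{ryabichev} if $j^{n+1}\phi$ is transversal to a certain finer stratification of the critical jets, invariant under local diffeomorphisms. So generic maps are Thom-Boardman, and genericity is a local property preserved by diffeomorphisms of the target.

\subsection{Prescribed singularities and the twisted tangent bundle}\label{s:data}

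The following definitions are those of \cite{ryabichev}. Two map germs $\phi,\phi'$ at a point are \emph{$L$-equivalent} if $\phi'=\beta\circ\phi$ for a germ of a diffeomorphism $\beta$.

Fix a closed set $S\subset M$, open sets $U_1,U_2,\ldots$ covering it, and Thom-Boardman maps $\phi_i:U_i\to V_i$ to $n$-manifolds, with critical sets $S\cap U_i$. We require them to be \emph{locally compatible}: at each point of $U_i\cap U_j$ the germs of $\phi_i$ and $\phi_j$ are $L$-equivalent. Let $\phi_0$ be the identity map of $U_0=V_0=M\setminus S$. A map $M\to N$ has \emph{prescribed singularities} if it is $L$-equivalent to $\phi_i$ at each point of $U_i$, for all $i\ge0$. Such a map has critical set $S$, and it is generic whenever the $\phi_i$ are.

If $\phi_j=\beta\circ\phi_i$ near $x$, then $d\beta$ identifies $\phi_i^*TV_i$ with $\phi_j^*TV_j$ near $x$. On the dense set $M\setminus S$ this identification equals $d\phi_j\circ(d\phi_i)^{-1}$. By continuity it is independent of $\beta$ and satisfies the cocycle condition. Hence the bundles $\phi_i^*TV_i$ glue to a vector bundle $E=T^{\{\phi_i\}}M$, the \emph{twisted tangent bundle}. The differentials $d\phi_i$ glue to a morphism $\iota:TM\to E$, which identifies $TM$ with $E$ outside $S$.

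\subsection{The $h$-principle}

We assume that $S$ meets every compact component of $M$; for instance, $M$ is connected and $S\ne\es$. Such an assumption is implicit in \cite{ryabichev} and cannot be omitted, since a torus disjoint from $S$ cannot be immersed in~$\R^2$.

\begin{theorem}\label{th:main}
A continuous map $f:M\to N$ is homotopic to a map with prescribed singularities if and only if $T^{\{\phi_i\}}M\simeq f^*TN$.
\end{theorem}

For generic $\phi_i$ this is the main theorem of \cite{ryabichev}. When all singularities are folds, it gives Eliashberg's theorem \cite[Th.~A]{eliashberg}.

The proof has two ingredients. First, the functions on $M$ that locally factor through the $\phi_i$ admit partitions of unity. So local solutions along a whole stratum can be glued by averaging, and this solves the problem outside a collection of balls. Second, each ball can be filled next to a fold point. There the Smale-Hirsch theorem gives a regular homotopy of the band $\Sph^{n-2}\times\Sph^1\times\R$, and we run through it while rotating the band quickly; see formula~\eqref{eq:main}.

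\subsubsection*{Other approaches to the $h$-principle}

The proof in \cite{ryabichev} triangulates a Whitney stratification of $S$ by Goresky's theorem and puts the germs into a normal form along each simplex. It assembles local $L$-equivalences into global ones by means of cylindric covers, and applies Gromov's $h$-principle in the target of each normal form. It ends with the relative version of Eliashberg's theorem. The latter is in turn proved by creating extra folds, following V.\,Po\'enaru \cite{poenaru}, and removing them by surgery of singularities; see \cite{eliashberg}, the survey \cite[\S4]{alvarez}, and also \cite[\S2.1.3]{gromov}. Another proof for folds \cite{em-s} uses the wrinkling theorem and engulfs the wrinkles by zigzags.

Here Proposition~\ref{pr:extension} replaces the work near $S$, and Proposition~\ref{pr:filling} replaces Eliashberg's theorem together with its proof. Beyond elementary topology we quote only the Smale-Hirsch theorem, Boardman's description of the strata and the normal form of a fold. Unlike \cite{eliashberg,em-s}, we do not keep track of the homotopy class of the bundle isomorphism, which is not part of Theorem~\ref{th:main}.

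Several ideas are borrowed. The plan of starting near $S$, and the use of convex combinations of $L$-equivalences, come from \cite{ryabichev}. The operator $\delta$ below extends the folded differential of \cite{em-s}. Turning the defect of a map into a regular homotopy across a collar is Po\'enaru's idea. The hypersurface $\Sph^{n-2}\times\Sph^1$ occurs in Eliashberg's argument, where it is disjoint from $S$, and small circles crossing the fold are used in \cite{em-s} to create zigzags. Making a path positive by composing it with many turns of a positive loop is a familiar device in contact geometry, cf.~\cite{ep}.

\subsection*{Structure of the paper}

The classical facts we need are collected in \S\ref{s:prelim}. The two ingredients are the subjects of \S\ref{s:local} and \S\ref{s:filling}, and they are combined in \S\ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

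``Near $A$'' means ``on some neighborhood of $A$''. A \emph{ball} is a smoothly embedded closed $n$-disc, and $\Sph^1=\R/2\pi\Z$. We regard $N$ as a submanifold of some $\R^\ell$ and write $\pr$ for the retraction of a tubular neighborhood onto~$N$.

Let $\sigma$ be a continuous section of a smooth fiber bundle over $M$, and let $A\subset M$ be closed. Since the fiber is a Euclidean neighborhood retract, we have the usual extension properties:
\begin{itemize}
\item[(E1)] every homotopy of $\sigma|_A$ extends to a homotopy of $\sigma$;
\item[(E2)] if a section $\sigma'$ is defined near $A$ and equals $\sigma$ on $A$, then $\sigma$ is homotopic to a section that equals $\sigma'$ near $A$.
\end{itemize}

\subsection{The strata of the critical set}

We recall Boardman's results \cite{boardman} for a Thom-Boardman map $\phi$ of $n$-manifolds. The set $\Sigma^{i}(\phi)$ of points where $\dim\ker d\phi=i$ is a submanifold of codimension $i^2$. For $k\le n+1$, the points of $\Sigma^{i_1,\ldots,i_{k-1}}(\phi)$ at which the differential of the restriction of $\phi$ to this submanifold has $i_k$-dimensional kernel form a submanifold $\Sigma^{i_1,\ldots,i_k}(\phi)$. By the codimension formula, its codimension is at least $k$ if $i_k>0$.

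The points of $\Sigma^{1,0}(\phi)$ are the \emph{fold points}. In suitable coordinates centered at such a point and at its image, $\phi$ is the map
$$q(x',x_n)=(x',x_n^2),\qquad x'\in\R^{n-1},\ x_n\in\R,$$
see \cite[Ch.~III, \S4]{gg}.

\begin{lemma}\label{l:strata}
{\rm(a)} The set $S$ is a disjoint union of submanifolds $C_1,\ldots,C_p$ of dimension $<n$ such that each union $C_1\cup\ldots\cup C_k$ is closed and each restriction $\phi_i|_{C_k\cap U_i}$ is an immersion.

{\rm(b)} If a connected open set $\Omega\subset M$ meets $S$, then the closure in $\Omega$ of every component $W$ of $\Omega\setminus S$ contains a fold point.
\end{lemma}

\begin{proof}
(a) The sets $\Sigma^I(\phi_i)$ agree on overlaps, so they divide $S$ into finitely many submanifolds. A nonempty one has $i_{n+1}=0$ by the codimension bound, so the $\phi_i$ immerse it. List these submanifolds in decreasing lexicographic order of their symbols. Suppose points with symbol $J$ converge to a point with symbol $I\ne J$, and the symbols first differ in place $k$. All these points lie in $\Sigma^{i_1,\ldots,i_{k-1}}$ (in $M$, if $k=1$), and the dimension of the kernel is upper semicontinuous there. So $i_k>j_k$, which proves closedness.

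(b) The set $Z\subset S$ of non-fold points is a closed union of finitely many submanifolds of codimension $\ge2$, so it separates no connected open set. If (b) fails, then $W$ is open and closed in $\Omega\setminus Z$. Hence $W=\Omega\setminus Z$ and $S\cap\Omega\subset Z$. It follows that the Jacobian of $\phi_i$ does not change sign near a point $x\in S\cap\Omega\cap U_i$.

On the other hand, let $k=\dim\ker d_x\phi_i>0$. Up to a nonvanishing factor, the Jacobian near $x$ is $\det\sigma$, where $\sigma$ is the $k\times k$ Schur complement of an invertible block of the Jacobi matrix. We have $\sigma(x)=0$, and transversality to $\Sigma^k$ says that $\sigma$ is a submersion at $x$. So the Jacobian does change sign.
\end{proof}

\subsection{The $h$-principle for immersions}

A \emph{monomorphism} is a fiberwise injective bundle map. We use the Smale-Hirsch theorem in the following standard form; see \cite{hirsch} for (a), \cite{phillips} for (b), or \cite{em-book} for both.

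\begin{theorem}\label{th:sh}
{\rm(a)} Let $\dim X<n$, and let a monomorphism $TX\to TN$ be the differential of an immersion near a closed set $A\subset X$. Then it is homotopic to the differential of an immersion $X\to N$, through monomorphisms fixed near~$A$.

{\rm(b)} Let $Y$ be an $n$-manifold without compact components. A path of monomorphisms $TY\to TN$ joining the differentials of two immersions is homotopic, with fixed ends, to a path $dG_u$, where $G_u:Y\to N$ is a smooth family of immersions.
\end{theorem}

\section{Local construction of solutions}\label{s:local}

\subsection{Admissible maps}

\begin{definition}
A map $g$ from an open set $U\subset M$ to a manifold $X$ is \emph{admissible} if near each point it has the form $\hat g\circ\phi_i$ for some $i\ge0$ and some smooth, locally defined $\hat g$. Its \emph{twisted differential} $\delta g:E|_U\to TX$ is given locally by $d\hat g$.
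\end{definition}

By local compatibility, any $i$ for which $U_i$ contains the point may be used. We have $\delta g\circ\iota=dg$. This determines $\delta g$ outside $S$, hence everywhere, so $\delta g$ is well defined. A smooth function of several admissible maps is admissible, and $\delta$ obeys the chain rule.

\begin{definition}
A \emph{solution} is an admissible map $g$ to an $n$-manifold such that $\delta g$ is a fiberwise isomorphism. A \emph{formal solution} is a fiberwise isomorphism $F:E\to TN$. It is \emph{holonomic} on an open set if there the underlying map $f$ is admissible and $F=\delta f$.
\end{definition}

By the inverse function theorem, the solutions $M\to N$ are exactly the maps with prescribed singularities. Formal solutions are the sections of a fiber bundle over $M$. When we modify a formal solution $F$ and its underlying map $f$, we keep their names.

\begin{lemma}\label{l:partition}
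Every open cover of an open subset of $M$ has a subordinate locally finite partition of unity consisting of admissible functions.
\end{lemma}

\begin{proof}
Let $x\in U_i$. The fiber of $\phi_i$ through $x$ meets $M\setminus S$ and each $C_k$ in a discrete set, so it is countable. Hence there are arbitrarily small balls $B\subset U_i$ centered at $x$ with $\phi_i(x)\notin\phi_i(\partial B)$. Take a function $\chi\ge0$ on $V_i$ that is positive at $\phi_i(x)$ and vanishes near $\phi_i(\partial B)$. Then $\chi\circ\phi_i|_B$, extended by zero, is admissible and positive at $x$. As usual, choose a locally finite family of such functions, subordinate to the cover and with positive sum, and divide by the sum.
\end{proof}

\subsection{Extension along a submanifold}

\begin{proposition}\label{pr:extension}
Let $A\subset M$ be closed. Let $C\subset M\setminus A$ be a submanifold of dimension $<n$ such that $A\cup C$ is closed and all $\phi_i|_{C\cap U_i}$ are immersions. Then a formal solution $F$ that is holonomic near $A$ is homotopic to one that is holonomic near $A\cup C$.
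\end{proposition}

\begin{proof}
Choose an open set $O\supset A$ such that $F$ is holonomic near $\overline O$. Since $\iota$ embeds $TC$ in $E|_C$, we can apply Theorem~\ref{th:sh}(a) to the monomorphism $F\circ\iota|_{TC}$ and the set $\overline O\cap C$. By the covering homotopy property, the resulting homotopy extends from $TC$ to a homotopy of fiberwise isomorphisms $E|_C\to TN$, fixed near $\overline O\cap C$. We may take its end to be smooth. Extend it as the constant homotopy over $\overline O$, and then over $M$ by (E1). Now $F$ is holonomic on $O$, its restriction over $C$ is smooth, and
\begin{equation}\label{eq:tangent}
F\circ\iota|_{TC}=d(f|_C).
\end{equation}

We claim that each $x\in A\cup C$ has a neighborhood $O_x$ with an admissible map $f_x:O_x\to N$ such that
\begin{equation}\label{eq:jet}
f_x=f\quad\text{and}\quad\delta f_x=F\qquad\text{at all points of }O_x\cap(A\cup C).
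\end{equation}
For $x\in A$ take $f|_O$. For $x\in C\cap U_i$ choose coordinates $(y,z)$ near $\phi_i(x)$ in which $\phi_i$ maps a neighborhood of $x$ in $C$ diffeomorphically onto $\{z=0\}$. Let $c(y)$ be the point of this neighborhood that goes to $(y,0)$. In a chart of $N$ put
$$\hat f(y,z)=f(c(y))+F_{c(y)}(0,z).$$
By \eqref{eq:tangent}, the differential of $\hat f$ at $(y,0)$ is $F_{c(y)}$. So $f_x=\hat f\circ\phi_i$ satisfies \eqref{eq:jet} on a small neighborhood $O_x$ disjoint from $A$.

Take an admissible partition of unity $\{\rho_x\}$ subordinate to $\{O_x\}$, and consider the admissible map $g=\sum\rho_xf_x$ to $\R^\ell$. Since $\sum\delta\rho_x=0$, at the points of $A\cup C$ we have
$$g=f,\qquad \delta g=\sum\rho_x\,F+f\sum\delta\rho_x=F.$$
Hence $\pr\circ g$ is defined and is a solution near $A\cup C$, and $\delta(\pr\circ g)=F$ on $A\cup C$. Now apply (E2).
\end{proof}

\section{Global construction of solutions}

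\subsection{Filling a ball}\label{s:filling}

\begin{remark}\label{r:move}
Let $W\subset M\setminus S$ be open and connected, let $B\subset W$ be a ball, and let $F$ be holonomic on $W\setminus B$. For any nonempty open $W'\subset W$ there is an isotopy, compactly supported in $W$, from the identity to a diffeomorphism $h$ with $h^{-1}(B)\subset W'$. Over $W$ we have $E=TM$, so we can replace $F$ there by $F\circ dh$. The new formal solution is holonomic on $W\setminus h^{-1}(B)$. We call this \emph{moving $B$ into $W'$}.
\end{remark}

\begin{proposition}\label{pr:filling}
Let $\Omega\subset M$ be a connected open set that meets $S$, and let $B\subset\Omega\setminus S$ be a ball. Suppose a formal solution $F$ covering $f$ is holonomic on $\Omega\setminus B$. Then $f$ is homotopic, with compact support in $\Omega$, to a map that is a solution on all of $\Omega$.
\end{proposition}

\begin{proof}
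{\it Step 1. A model near a fold point.}
Let $W$ be the component of $\Omega\setminus S$ containing $B$. By Lemma~\ref{l:strata}(b) there is a fold point in $\overline W\cap\Omega$. After rescaling, it is the center of a chart $D=\{|x|<6\}\subset\Omega$ in which the prescribed germs are those of $q$. On an open subset $D'\subset D$ introduce coordinates $w\in\Sph^{n-2}$, $\psi\in\Sph^1$, $t\in(0,3)$ by
$$x'=(3+t\cos\psi)\,w,\qquad x_n=t\sin\psi.$$
(For $n=2$ the set $D'$ has two components.) Then $S\cap D'=\{\sin\psi=0\}$. The map $(w,t,\cos\psi)$ is a solution on $D'$, because $q$ is its composition with the local diffeomorphism $(w,t,r)\mapsto\big((3+tr)w,\,t^2(1-r^2)\big)$. In particular, the function $t$ is admissible.

Choose $b:\Sph^1\to(-\frac14,\frac14)$ with $b'=1$ near $0$ and near $\pi$, and put $\tau=t-b(\psi)$. Let $Y=\Sph^{n-2}\times\Sph^1\times\R$, with coordinates $(w,\theta,r)$, and define
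$$P:D'\to Y,\qquad P=(w,\ \psi+\tau,\ \cos\psi).$$
This is a solution too. Indeed, outside $S$ its Jacobian is $\pm\sin\psi\ne0$, and near $S$ the coordinate $\psi+\tau$ differs from $t$ by a locally constant function.

Consider the compact collar $Q=\{1\le\tau\le2\}$, bounded by the hypersurfaces $H_k=\{\tau=k\}$, $k=1,2$. The map $P$ embeds $H_k$ as the graph $r=\cos(\theta-k)$. One half of $D\setminus S$ lies in $W$, so we can move $B$ into $W\cap\Int Q$. After this, $F$ is holonomic near $\Omega\setminus\Int Q$.

\smallskip
{\it Step 2. There are immersions $G_1,G_2:Y\to N$ with $f=G_k\circ P$ near $H_k$.}
Both $f$ and $P$ are solutions near $H_k$. So $H_k$ is covered by finitely many open sets $O_a$ on which $f=g_a\circ P$, with $g_a$ defined on an open set $Y_a\supset P(O_a)$. As $P|_{H_k}$ is injective, the open sets $Y_a\setminus P(H_k\setminus O_a)$ cover $P(H_k)$. Take functions $\chi_a$ compactly supported in them, with sum $1$ near $P(H_k)$. The closed sets $P^{-1}(\supp\chi_a)\setminus O_a$ miss $H_k$. Therefore the map $g=\pr\circ\sum\chi_ag_a$ is defined near $P(H_k)$ and satisfies $g\circ P=f$ near $H_k$.

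Since $dg\circ\delta P=\delta f$, the map $g$ is an immersion on a neighborhood of the graph $P(H_k)$. Compress $Y$ into this neighborhood along the $r$-lines, by an embedding $e$ that is the identity near the graph, and put $G_k=g\circ e$.

\smallskip
{\it Step 3. A regular homotopy from $G_1$ to $G_2$.}
The map $(P,\tau)$ identifies $Q$ with the graph
$$\Gamma=\{r=\cos(\theta-u)\}\subset Y\times[1,2],$$
where $u$ is the coordinate on $[1,2]$. Thus $F\circ(\delta P)^{-1}$ assigns to each $(y,u)\in\Gamma$ a monomorphism $T_yY\to TN$. For $u=1,2$ it agrees with $dG_u$. The strip $\R\times[1,2]$ deformation retracts onto $(0\times[1,2])\cup(\R\times\{1,2\})$, so $Y\times[1,2]$ deformation retracts onto $\Gamma\cup(Y\times\{1,2\})$. Hence these data extend to a path of monomorphisms $TY\to TN$ from $dG_1$ to $dG_2$.

By Theorem~\ref{th:sh}(b), the path is homotopic with fixed ends to $dG_u$ for a smooth family of immersions $G_u$, $u\in[1,2]$. Restricting this homotopy to $\Gamma$, we see that
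\begin{equation}\label{eq:homotopy}
f|_Q\ \text{ is homotopic relative to $\partial Q$ to }\ x\mapsto G_{\tau(x)}(P(x)).
\end{equation}

\smallskip
{\it Step 4. Fast rotation.}
Take a nondecreasing smooth function $s=s(t)$ equal to $1$ for $t\le\frac54$ and to $2$ for $t\ge\frac74$. For an integer $m\ge0$ put $f_m=f$ outside $Q$, and on $Q$ put
\begin{equation}\label{eq:main}
f_m=G_s\big(w,\ \psi+\tau+2\pi ms,\ \cos\psi\big).
\end{equation}
Near $H_k$ we have $s=k$, so the right-hand side equals $G_k\circ P=f$ there. It is a smooth function of the admissible maps $P$ and $t$. Hence $f_m$ is admissible on $\Omega$, and we only have to check that $\delta f_m$ is invertible over $Q$.

Fix a point of $Q$, and let $R$ be the rotation of $Y$ that adds the corresponding value of $2\pi ms$ to $\theta$. At this point the chain rule gives
$$\delta f_m=d(G_s\circ R)\circ\Big(\delta P+s'(t)\,(2\pi m\,\partial_\theta+\xi)\otimes\delta t\Big),$$
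where $\xi$ is the preimage under $d(G_s\circ R)$ of the velocity $\partial_uG_u|_{u=s}$. The length of $\xi$ is bounded independently of the point and of $m$, since $R$ is an isometry preserving the compact set $\{|r|\le1\}\supset P(Q)$.

The operator in parentheses is a rank one perturbation of the isomorphism $\delta P$. Put $\alpha=\delta t\circ(\delta P)^{-1}$. In the coordinates $(w,\psi,t)$ we have $\delta P(\iota\,\partial_t)=dP(\partial_t)=\partial_\theta$, so $\alpha(\partial_\theta)=dt(\partial_t)=1$. The determinant of this operator relative to $\delta P$ is therefore
$$1+s'(t)\big(2\pi m+\alpha(\xi)\big).$$
Here $s'\ge0$, and $\alpha(\xi)$ is bounded independently of $m$ because $Q$ is compact. For large $m$ the determinant is at least $1$ on all of $Q$, so $f_m$ is a solution on $\Omega$.

\smallskip
{\it Step 5. The homotopy class.}
By \eqref{eq:homotopy} and linear interpolation between $\tau$ and $s$, the map $f$ is homotopic to $f_0$. Consider the twist
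$$h(w,\psi,t)=(w,\ \psi+2\pi ms(t),\ t).$$
It is supported in $\Int Q$, and we extend it to $M$ by the identity. As $D$ is convex, $h$ is linearly homotopic to the identity, so $f_0$ is homotopic to $f_0\circ h$. Finally, on $Q$ both $f_m$ and $f_0\circ h$ have the form
$$G_s\big(w,\ \psi+t+2\pi ms-\lambda,\ \mu\big),$$
where $(\lambda,\mu)\in\R^2$ is the value of $(b,\cos)$ at $\psi$ and at $\psi+2\pi ms$, respectively. Interpolating linearly between these two values, we join $f_0\circ h$ to $f_m$. All these homotopies are constant outside $\Int Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{s:proof}

\begin{proof}
If $f$ is homotopic to a solution $f'$, then $\delta f'$ gives $E\simeq f'^*TN\simeq f^*TN$.

Conversely, an isomorphism $E\simeq f^*TN$ is a formal solution $F$ covering $f$. Treating the components separately, we may assume that $M$ is connected. Choose a complete Riemannian metric on $M$ and a smooth triangulation of the manifold $M\setminus S$ with simplices of diameter at most $1$. Starting from $A=\es$, apply Proposition~\ref{pr:extension} to $C_1,\ldots,C_p$ in turn, and then to the union of the open $k$-simplices for $k=0,\ldots,n-1$. This makes $F$ holonomic on an open set $O$ containing $S$ and the $(n-1)$-skeleton.

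For each $n$-simplex $\Delta\not\subset O$, enclose the compact set $\Delta\setminus O$ in a ball lying in $\Int\Delta$. Call these balls \emph{holes}. They are disjoint, and $F$ is holonomic outside them. They also form a locally finite family in $M$. Indeed, if the hole in $\Delta$ meets a compact set $K$, then $\Delta$ meets $\{x\notin O\mid \operatorname{dist}(x,K)\le1\}$. This is a compact subset of $M\setminus S$, so there are finitely many such $\Delta$. Note that deleting a locally finite family of disjoint balls from a connected $n$-manifold leaves it connected, as $n>1$.

\smallskip
{\it Suppose $M$ is compact.} Then $S\ne\es$ and there are finitely many holes. Apply Proposition~\ref{pr:filling} to one of them, with $\Omega$ the complement of the others. Over $\Omega$ replace $F$ by the twisted differential of the new map. This changes $F$ only over a compact subset of $\Omega$ and removes one hole. Repeating this, we obtain a solution homotopic to $f$.

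\smallskip
{\it Suppose $M$ is not compact.} Choose an exhaustion by compact sets $K_0=\es$, $K_l\subset\Int K_{l+1}$, such that no component of $M\setminus K_l$ has compact closure. Assume that no hole meets $K_l$, and let $B$ be one of the finitely many holes meeting $K_{l+1}$. Let $\Omega$ be the component of $M\setminus K_l$ containing $B$, with all other holes deleted. It is open and connected, and its closure is not compact. If $\Omega$ meets $S$, remove the hole $B$ by Proposition~\ref{pr:filling} as above. Otherwise move $B$ into $\Omega\setminus K_{l+1}$ by Remark~\ref{r:move}.

After finitely many such operations no hole meets $K_{l+1}$, and nothing has changed over $K_l$. Do this for $l=0,1,\ldots$ On each compact set the successive homotopies are eventually constant. Together they form a homotopy from $f$ to a solution on the whole of $M$.
\end{proof}

\end{document}
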